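# ASYMPTOTIC NORMALITY OF ADAPTIVE MCMC AVERAGES WITHOUT CONVERGENCE OF THE ADAPTATION

Claude

*Autonomous unpublished manuscript*

The central limit theorem of Andrieu and Moulines for adaptive Markov chain Monte Carlo assumes that the tuning parameter converges. We determine exactly when this assumption can be dropped. Under their drift, minorization and Lipschitz conditions, the normalized averages of every stable algorithm with nondegenerate variance are asymptotically normal if and only if the stepsizes are $o(\log n/n)$. We also prove a Berry–Esseen bound which does not require the parameter to converge. For a bounded parameter and stepsizes $c/n$, it has order $n^{-1/(2+4cL)}$ when the mean field has one-sided Lipschitz constant $L>0$, and order $n^{-1/2}\log n$ when $L=0$. Two-state examples show that neither the exponent nor the logarithm can be improved.

**1. Introduction.** An adaptive Markov chain Monte Carlo (MCMC) sampler uses kernels $P_\theta$ with a common invariant distribution $\pi$, and tunes $\theta$ as it runs. The usual tuning rule is the stochastic approximation recursion

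$$X_{k+1}\sim P_{\theta_k}(X_k,\cdot),\qquad \theta_{k+1}=\theta_k+\gamma_{k+1}H(\theta_k,X_{k+1}),\tag{1}$$

whose *mean field* is $h(\theta)=\pi(H(\theta,\cdot))$. The adaptive Metropolis algorithm [12] is the standard example. Let $\sigma^2(\theta)$ be the asymptotic variance of a function $f$ under $P_\theta$, and put

$$S_n=\sum_{k=1}^n\{f(X_k)-\pi(f)\},\qquad v_n=\sum_{k=1}^n\sigma^2(\theta_k).$$

Andrieu and Moulines [1] proved a law of large numbers for $S_n$ that does not need $\theta_n$ to converge, and a central limit theorem (CLT), their Theorem 9, that does. This is a real restriction. Stochastic approximations can follow cycles [3], and a Lyapunov function gives in general only convergence to a set.

Some restriction is needed. Let a martingale have standard normal increments up to time $n/2$. Afterwards, let the increments have variance $3$ if the value at time $n/2$ is positive, and variance $1$ otherwise. The terminal value is negative with probability $13/24$, so no positive normalization makes it standard normal. The question is how large the stepsizes must be for (1) to produce such feedback at arbitrarily late times. Our results are as follows.

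1. If $\gamma_n=o(\log n/n)$, then $S_n/\sqrt{v_n}$ is asymptotically standard normal whether or not $\theta_n$ converges (Theorem 4). The same theorem contains Theorem 9 of [1], with more stepsizes and more functions.
2. We bound the Kolmogorov distance to the normal law, again without convergence of $\theta_n$ (Theorem 8).
3. For every other sequence $\gamma_n\downarrow0$, the CLT fails for some algorithm satisfying the same assumptions. The rates are also sharp (Theorem 10).

The later CLTs that we know of [2, 8, 10, 14, 17] treat other kernels and adaptation rules, but they rely on convergence of the parameter, of the kernels or of the averaged variance. Berry–Esseen bounds are available for homogeneous chains [6] and for stochastic approximation with Markovian noise [7]. We know of no published one for the averages considered here. General martingale bounds lose at least a square root of the relative fluctuation of the conditional variance [15], so they do not go below $n^{-1/4}$ when that fluctuation has order $n^{-1/2}$.

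Several tools are borrowed. The martingale approximation is that of [1]. Comparison with the mean dynamics through Poisson's equation is classical [3, 4], as is conditioning on an initial segment to handle a random variance [13, Chapter 3]. Section 4 uses the splitting of [16], applied to adaptive samplers in [8, 11], and Bolthausen's self-bounding form of Lindeberg's method [5, 9].

Section 2 describes the setting. Sections 3, 4 and 5 prove the three results in turn, and Section 6 gives applications. Technical proofs are in the appendices.

**2. The algorithm and the assumptions.** The state space $\mathsf X$ carries a countably generated $\sigma$-field, and $\Theta\subset\mathbb R^{n_\theta}$ is open. The stepsizes are positive and nonincreasing, and $s_k=\gamma_1+\dots+\gamma_k$.

We study the algorithm with reinitializations of [1, Section 2]. It is specified by compact sets $\mathcal K_q$ increasing to $\Theta$ and a set $\mathsf K\subset\mathsf X$, and it starts in $\mathsf K\times\mathcal K_0$. After $q$ reinitializations it runs (1) with stepsizes $\gamma_{q+1},\gamma_{q+2},\dots$ until the parameter leaves $\mathcal K_q$. It then restarts from a point of $\mathsf K\times\mathcal K_0$ determined by the current state. We call it *stable* if there are a.s. finitely many reinitializations, and *confined* if there are a.s. none. Stability is a standing assumption of the limit theorems in [1].

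For $W\ge1$, let $\|g\|_W=\sup|g|/W$ and $\mathcal L_W=\{g:\|g\|_W<\infty\}$. A family $\{g_\theta\}$ is *$W$-Lipschitz* if $\theta\mapsto g_\theta\in\mathcal L_W$ is Lipschitz on compact sets. The assumptions are those of [1]. There is a function $V\ge1$, bounded on $\mathsf K$, such that the following hold for each compact $\mathcal K\subset\Theta$.

(A1) Every $P_\theta$ leaves $\pi$ invariant. There are a set $\mathsf C$, a probability $\varphi$ with $\varphi(\mathsf C)>0$, and constants $\epsilon,b>0$ and $\lambda\in[0,1)$ such that, for $\theta\in\mathcal K$,
$$P_\theta(x,\cdot)\ge\epsilon\mathbb 1_{\mathsf C}(x)\varphi,\qquad P_\theta V\le\lambda V\mathbb 1_{\mathsf C^c}+b\mathbb 1_{\mathsf C}.$$

(A2) For each $r\in[0,1]$ there is $C$ such that $\|P_\theta g-P_{\theta'}g\|_{V^r}\le C\|g\|_{V^r}|\theta-\theta'|$ for $\theta,\theta'\in\mathcal K$.

(A3) $\{H(\theta,\cdot)\}$ is $V^\beta$-Lipschitz for some $\beta\le1/2$.

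We may take $\beta\ge1/3$, which changes none of the statements below. We quote the following from [1, Theorem 2 and Proposition 3].

PROPOSITION 1. *Assume* (A1) *and* (A2). *Then $\pi(V)<\infty$. If $\{g_\theta\}$ is $V^r$-Lipschitz with $0<r\le1$, then so are $\hat g_\theta=\sum_{k\ge0}\{P_\theta^kg_\theta-\pi(g_\theta)\}$ and $P_\theta\hat g_\theta$, and $\hat g_\theta-P_\theta\hat g_\theta=g_\theta-\pi(g_\theta)$.*

For $f\in\mathcal L_{V^{1/2}}$, the variance $\sigma^2(\theta)=\pi[\hat f_\theta^2-(P_\theta\hat f_\theta)^2]$ is therefore Lipschitz on compact sets. We set it to zero outside $\Theta$, and assume $\pi(f)=0$ in the proofs.

Fix a compact $\mathcal K\subset\Theta$ and a starting point in $\mathsf X\times\mathcal K$. The *frozen chain* follows (1) until the first time $T$ at which the updated parameter would fall outside $\mathcal K$. For $k\ge T$ it keeps $\theta_k=\theta_{T-1}$, while $X_k$ continues to move. A confined algorithm is a frozen chain with $T=\infty$. For any frozen chain, (A1) and (A3) give

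$$\sup_k\mathbb EV(X_k)\le C,\qquad|\theta_k-\theta_{k-1}|\le C\gamma_kV^\beta(X_k).\tag{2}$$

Constants may depend on the algorithm, $\mathcal K$, $f$ and the starting point, but not on time indices. We write $\mathcal F_k$ for the history at time $k$, $\Phi$ for the standard normal distribution function, and $Z$ for a standard normal variable independent of the chain.

**3. Central limit theorem.** Sections 3.1 and 3.2 concern a frozen chain satisfying (A1)–(A3).

3.1. *Martingale approximation.* For a $V^{1/2}$-Lipschitz family $\{g_\theta\}$,

$$g_{\theta_k}(X_k)-\pi(g_{\theta_k})=\xi_k+\eta_k+P_{\theta_{k-1}}\hat g_{\theta_{k-1}}(X_{k-1})-P_{\theta_k}\hat g_{\theta_k}(X_k),\tag{3}$$

where
$$\xi_k=\hat g_{\theta_{k-1}}(X_k)-P_{\theta_{k-1}}\hat g_{\theta_{k-1}}(X_{k-1}),\qquad\eta_k=(\hat g_{\theta_k}-\hat g_{\theta_{k-1}})(X_k).$$
The $\xi_k$ are martingale differences, and Proposition 1 and (2) give

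$$\xi_k^2\le C\max\{V(X_{k-1}),V(X_k)\},\qquad\mathbb E|\eta_k|\le C\gamma_k.\tag{4}$$

LEMMA 2. *Suppose that $\gamma_n\to0$, and let $V_M=V\mathbb 1\{V>M\}$. Then*
$$e(M):=\limsup_n\frac1n\sum_{k\le n}\mathbb EV_M(X_k)\longrightarrow0\qquad(M\to\infty).$$
*Moreover, $n^{-1}\sum_{k\le n}\{g_{\theta_k}(X_k)-\pi(g_{\theta_k})\}\to0$ in $L^1$ for every $V$-Lipschitz family.*

PROOF. For $V^{1/2}$-Lipschitz families, the second assertion follows from (3) and (4). Apply this to $g_\theta=\mathbb 1\{V\le M'\}P_\theta V_M$. Since $\pi(g_\theta)\le\pi(V_M)$ and $P_\theta V_M\le g_\theta+(\lambda+b/M')V_{M'}$, we get
$$e(M)\le\pi(V_M)+(\lambda+b/M')e(M').$$
Letting $M$ and then $M'$ tend to infinity gives $e(\infty)\le\lambda e(\infty)$. This limit is finite by (2), so it is zero. A general family can now be truncated to $\{V\le M\}$. $\square$

3.2. *Forecasting the variance.* Let $\mathcal K'$ be the convex hull of $\mathcal K$. We call $L\ge0$ an *expansion rate* on $\mathcal K$ if $h|_{\mathcal K}$ has a bounded measurable extension $\bar h$ to $\mathcal K'$ such that, for some inner product and its norm,

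$$\langle\bar h(\theta)-\bar h(\theta'),\theta-\theta'\rangle\le L|\theta-\theta'|^2,\qquad\theta,\theta'\in\mathcal K'.\tag{5}$$

An expansion rate always exists, because $h$ is Lipschitz on $\mathcal K$ and so has a Lipschitz extension. We also extend $\sigma^2|_{\mathcal K}$ to a Lipschitz function on $\mathcal K'$ with the same minimum and maximum.

Fix a horizon $n$. Define the noiseless continuation from time $k$ by
$$\bar\theta^k_k=\theta_k,\qquad\bar\theta^k_{j+1}=\operatorname{Proj}_{\mathcal K'}\{\bar\theta^k_j+\gamma_{j+1}\bar h(\bar\theta^k_j)\}.$$
The *forecast* of $v_n$ at time $k$ is
$$\hat v_k=\begin{cases}v_k+\sum_{j=k+1}^n\sigma^2(\bar\theta^k_j),&k<T,\\ v_k+(n-k)\sigma^2(\theta_k),&k\ge T.\end{cases}$$
It is $\mathcal F_k$-measurable, and equals $v_n$ if $k=n$ or $k\ge T$. Put
$$a_k=\gamma_ke^{L(s_n-s_k)},\qquad A_k=\Big(\sum_{i=k+1}^na_i^2\Big)^{1/2}.$$

PROPOSITION 3. *For $0\le k<k'\le n$,*
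$$\|(\hat v_{k'}-\hat v_k)\mathbb 1\{T>k'\}\|_2\le C(n-k)A_k.$$

This is proved in Appendix A.

3.3. *The limit theorem.*

THEOREM 4. *Consider a stable algorithm satisfying* (A1)–(A3), *and let $f\in\mathcal L_{V^{1/2}}$. Assume one of the following:*

(a) *$\gamma_n=o(\log n/n)$;*

(b) *$\gamma_n=o(n^{-1/2})$, and $0$ is an expansion rate on every $\mathcal K_q$;*

(c) *$\gamma_n=o(n^{-1/2})$, and $v_n/n$ converges a.s.*

*Then, for every event $E$ of the chain and every bounded Lipschitz function $F$,*

$$\mathbb E\Big[\mathbb 1_E\Big\{F\Big(\frac{S_n}{\sqrt n},\frac{v_n}n\Big)-F\Big(Z\sqrt{\frac{v_n}n},\frac{v_n}n\Big)\Big\}\Big]\longrightarrow0.\tag{6}$$

*In particular, if $\liminf v_n/n>0$ a.s., then $S_n/\sqrt{v_n}\to\mathcal N(0,1)$ in distribution.*

REMARK 1. Theorem 9 of [1] assumes that $\theta_n$ converges in $\Theta$, that $\sum k^{-1/2}\gamma_k<\infty$, and that $f\in\mathcal L_{V^\alpha}$ with $\alpha<(1-\beta)/2$. It is therefore contained in case (c), which is close to results in [10, 14]. The main new cases are (a) and (b), in which $v_n/n$ need not have a limit.

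PROOF. Consider first a frozen chain. We claim that there are integers $m=m_n\to\infty$ with $m=o(n)$, and $\mathcal F_m$-measurable variables $w_n\in[0,Cn]$, such that $(v_n-w_n)/n\to0$ in probability.

In case (c), take $w_n=nv_m/m$. In cases (a) and (b), for fixed $\delta\in(0,1)$ and $m=\lfloor\delta n\rfloor$,
$$A_m\le\sqrt n\,\gamma_m\exp(Ln\gamma_m)\longrightarrow0.$$
Indeed, in case (a) the bound is at most $n^{-1/2+o(1)}$. Hence $A_m\to0$ also when $\delta$ tends to zero slowly enough. Take $w_n=\hat v_m$. It equals $v_n$ on $\{T\le m\}$, Proposition 3 applies on $\{T>n\}$, and $\mathbb P(m<T<\infty)\to0$. This proves the claim.

Use (3) with $g_\theta=f$, and let $M_n'=\sum_{k=m+1}^n\xi_k$. By (4), $\mathbb E|S_n-M_n'|=o(\sqrt n)$. The family $P_\theta\hat f_\theta^2-(P_\theta\hat f_\theta)^2$ is $V$-Lipschitz and has mean $\sigma^2(\theta)$. Lemma 2 and (4) therefore show that
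$$\frac1n\Big|\sum_{k=m+1}^n\mathbb E[\xi_k^2\mid\mathcal F_{k-1}]-w_n\Big|+\frac1n\sum_{k=m+1}^n\xi_k^2\min\Big(1,\frac{|\xi_k|}{\sqrt n}\Big)\longrightarrow0\quad\text{in }L^1.$$
Every subsequence has a further subsequence along which the conditional expectation of this quantity given $\mathcal F_m$ tends to zero a.s.

Recall the martingale CLT [13, Corollary 3.1 and the accompanying remarks]: if a martingale difference array satisfies Lindeberg's condition, and its summed conditional variances tend in probability to a constant $w$, then its row sums tend to $\mathcal N(0,w)$. For a fixed outcome, apply it under the conditional laws given $\mathcal F_m$, along any further subsequence on which $w_n/n$ converges. It follows that
$$\mathbb E\big[F(M_n'/\sqrt n,w_n/n)-F(Z\sqrt{w_n/n},w_n/n)\mid\mathcal F_m\big]\longrightarrow0$$
in probability. Since $\mathbb P(E\mid\mathcal F_m)\to\mathbb 1_E$ in $L^1$, (6) holds for the frozen chain.

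For the algorithm itself, split $E$ according to the number $q$ of reinitializations and the time $j$ of the last one. By stability, it suffices to treat each piece. Given a history with its $q$th reinitialization at time $j$, the continuation agrees with a frozen chain on $\mathcal K_q$ on the event $\{T=\infty\}$, which is the event that no further reinitialization occurs. This frozen chain inherits (a), (b) or (c); in case (c), note that its $v_n/n$ also converges on $\{T<\infty\}$. The first $j$ terms do not affect (6), which is thus proved.

For the last assertion, take $F(s,v)=g(s/\sqrt{v\vee\delta})$ with $g$ smooth and compactly supported, and let $\delta\to0$. $\square$

The normalization can be estimated from the output in the usual way.

COROLLARY 5. *In the setting of Theorem 4, let $Y_1,\dots,Y_p$ be the sums of $f(X_k)$ over $p=\lfloor n/\ell\rfloor$ consecutive batches of length $\ell$, where $\ell\to\infty$ and $\ell=o(n)$. Let $\bar Y$ be their mean and $\tilde v_n=\sum_i(Y_i-\bar Y)^2$. Then $(\tilde v_n-v_n)/n\to0$ in probability, so $\tilde v_n$ may replace $v_n$ in the conclusions of Theorem 4.*

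PROOF. As above, it suffices to treat a frozen chain, possibly with a shorter first batch. We have $p\bar Y^2=o_{\mathbb P}(n)$. By (3), replacing $f(X_k)$ by $\xi_k$ changes the Euclidean norm of $(Y_i)$ by $O_{\mathbb P}(s_n+\sqrt p)=o_{\mathbb P}(\sqrt n)$.

Now truncate the $\xi_k$ at level $M$ and recenter them conditionally. By Lemma 2, for large $n$ this changes that norm, and the square root of the summed conditional variances, by at most $\delta(M)\sqrt n$ in $L^2$, where $\delta(M)\to0$. For bounded differences, the squared batch sums minus the conditional variances summed over the batch are martingale differences in $i$. Their second moments are $O(\ell^2)$ by Burkholder's inequality, so their sum is $O_{\mathbb P}(\sqrt{n\ell})=o_{\mathbb P}(n)$. $\square$

**4. Berry–Esseen bound.** In this section we consider a frozen chain satisfying (A1)–(A3) and the following condition.

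(B) $\gamma_k=O(k^{-1/2})$, $\min_{\mathcal K}\sigma^2>0$, and $f\in\mathcal L_{V^\alpha}$ with $\alpha=\min\{1/3,(1-\beta)/2\}$.

4.1. *Tours.* Given $\mathcal F_k$, draw a Bernoulli variable $B_k$ with mean $\epsilon\mathbb 1_{\mathsf C}(X_k)$. If $B_k=1$, draw $X_{k+1}$ from $\varphi$. Otherwise draw it from the normalized version of $\bar P_{\theta_k}(X_k,\cdot)$, where $\bar P_\theta=P_\theta-\epsilon\mathbb 1_{\mathsf C}\varphi$. This leaves the law of the chain unchanged.

From now on $\mathcal F_k$ includes $B_0,\dots,B_{k-1}$, and $\mathcal F_k^+$ also includes $B_k$. Let $R(k)=\min\{j\ge k:B_j=1\}$. When $B_k=1$, the *tour* from $k$ consists of the times $k+1,\dots,k^+$, where $k^+=R(k+1)$. Tours are dependent, because $\theta$ does not regenerate.

LEMMA 6. *There is $\lambda_1<1$ such that $\mathbb P(R(k)-k\ge j)\le C\lambda_1^j$. Also $\|S_{R(k)}\|_2\le C\sqrt k$ for $k\ge1$. On $\{B_k=1\}$, writing $\mathbb E_k$ and $\mathbb P_k$ for conditioning on $\mathcal F_k^+$:*

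(i) *$\mathbb P_k(k^+-k\ge j)\le C\lambda_1^j$ and $\mathbb E_k|S_{k^+}-S_k|^3\le C$;*

(ii) *$|\mathbb E_k[S_{k^+}-S_k]|+|\mathbb E_k[(S_{k^+}-S_k)^2-(v_{k^+}-v_k)]|\le C\gamma_{k+1}$;*

(iii) *$\mathbb E_k\max_{k\le j\le R(k+d)}|S_j-S_k|^2\le Cd$ for $d\ge1$.*

LEMMA 7. *Let $\psi(\zeta)=(1+\zeta^2)^{-1}$. For $\zeta,x\in\mathbb R$ and $0\le y\le1/2$,*
$$\Big|\Phi\Big(\frac{\zeta-x}{\sqrt{1-y}}\Big)-\Phi(\zeta)+x\Phi'(\zeta)-\frac{x^2-y}2\Phi''(\zeta)\Big|\le C(|x|^3+y^{3/2})\psi(\zeta).$$

Both lemmas are proved in Appendix B.

4.2. *The bound.* Put $\Delta_n=\sup_t|\mathbb P(S_n\le t\sqrt{v_n})-\Phi(t)|$.

THEOREM 8. *Assume* (A1)–(A3) *and* (B), *and let $L$ be an expansion rate on $\mathcal K$. There is $C$ such that, for all $1\le m\le n$,*

$$\Delta_n\le\frac C{\sqrt n}\Big\{\log n+\sqrt m+\sum_{k=m}^n\gamma_ke^{L(s_n-s_k)}\Big\}+C\,\mathbb P(m<T\le n).\tag{7}$$

PROOF. Write $C\varepsilon_n$ for the right-hand side. We may assume that $n$ is large and $m\le n/8$. By monotonicity of distribution functions, it suffices to consider $|t|\le\sqrt{2\log n}$. No constant below depends on $t$. Let $J=\lceil\log^2n\rceil$.

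*Step 1: interpolation.* Let $c_0=\min_{\mathcal K}\sigma^2/(2\max_{\mathcal K}\sigma^2)$. Set $k_0=2m$ and, as long as $k_j\le n-J/2$,
$$k_{j+1}=k_j+\min\{k_j,\lfloor c_0(n-k_j)\rfloor\}.$$
For $k_j\le k<k_{j+1}$, define
$$w_k=\hat v_{k_j},\qquad\rho_k=w_k-v_k,\qquad\zeta_k=\frac{t\sqrt{w_k}-S_k}{\sqrt{\rho_k}}.$$
The choice of $c_0$ gives the deterministic estimates $w_k\asymp n$ and $\rho_k\asymp n-k$.

Let $R_*=R(2m)$ and $R^*=R(n-J)$. Put
$$U=(S_{R^*}+\sqrt{\rho_{R^*}}\,Z)/\sqrt{w_{R^*}}$$
if $R^*\le n-J/2$, and $U=0$ otherwise. We first bound $\Delta^*=\sup_t|\mathbb P(U\le t)-\Phi(t)|$.

Let $I_k=B_k\mathbb 1\{k^+-k\le\log^{3/2}n\}$. By Lemma 6, a longer tour has conditional probability $O(n^{-p})$ for every $p$. Telescoping over tours gives

$$\begin{aligned}\mathbb P(U\le t)-\Phi(t)={}&\mathbb E[\Phi(\zeta_{R_*})-\Phi(t);R_*\le n/2]\\&+\sum_{k=2m}^{n-J-1}\mathbb E[I_k\{\Phi(\zeta_{k^+})-\Phi(\zeta_k)\}]+O(1/n).\end{aligned}\tag{8}$$

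Since $|\Phi(tu)-\Phi(t)|\le C|\log u|$ for $u>0$, the first term is bounded in absolute value by
$$C\,\mathbb E[|S_{R_*}|/\sqrt n+R_*/n]\le C\sqrt{m/n}.$$
In the sum, write $d=n-k$ and insert the intermediate value
$$\zeta_k'=(t\sqrt{w_k}-S_{k^+})/\sqrt{w_k-v_{k^+}}.$$

*Step 2: a tour with the forecast held fixed.* Apply Lemma 7 with $x=(S_{k^+}-S_k)/\sqrt{\rho_k}$ and $y=(v_{k^+}-v_k)/\rho_k$. Here $y\le1/2$ when $I_k=1$. Lemma 6(i) and (ii), with Hölder's inequality for the long tours, yield

$$|\mathbb E[I_k\{\Phi(\zeta_k')-\Phi(\zeta_k)\}]|\le C\{\gamma_kd^{-1/2}+d^{-3/2}\mathbb E[B_k\psi(\zeta_k)]+n^{-2}\}.\tag{9}$$

As $\gamma_k$ is nonincreasing and $d^{-1/2}$ increases with $k$, Chebyshev's sum inequality shows that the first terms add up to at most $C\varepsilon_n$.

*Step 3: updating the forecast.* The function $\zeta(w)=(t\sqrt w-S)/\sqrt{w-v}$ satisfies
$$\frac{\partial\zeta}{\partial w}=\frac S{2w\sqrt{w-v}}-\frac{\zeta v}{2w(w-v)}.$$
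Consequently, when $I_k=1$,
$$|\Phi(\zeta_{k^+})-\Phi(\zeta_k')|\le C|w_{k^+}-w_k|\Big(\frac{|S_{k^+}|}{n\sqrt d}+\frac{k^+}{nd}\Big).$$
The difference $w_{k^+}-w_k$ is the sum of the increments $\hat v_{k_{j+1}}-\hat v_{k_j}$ with $k<k_{j+1}\le k^+$. For these $j$ we have $k^+=R(k_{j+1})$ and $d\ge(n-k_j)/2$.

An increment vanishes if $T\le k_j$. At most one tour involves an index with $k_j<T\le k_{j+1}$, and its expected contribution is at most $\mathbb P(m<T\le n)$. By the Cauchy–Schwarz inequality, Proposition 3 and Lemma 6, the other tours contribute at most
$$C\sum_j(n-k_j)A_{k_j}\Big(\frac{\sqrt{k_j}}{n\sqrt{n-k_j}}+\frac{k_j}{n(n-k_j)}\Big)\le\frac C{\sqrt n}\sum_j\sqrt{k_j}\,A_{k_j}.$$

The sequence $a_i$ is nonincreasing, so a dyadic decomposition gives $A_k\le C\sum_{k/2<i\le n}a_ii^{-1/2}$. The points $k_j\le n/2$ grow geometrically, so they contribute at most $C\sum_{i=m}^na_i$ to the last sum. For $k_j>n/2$, we have $A_{k_j}\le a_{\lceil n/2\rceil}\sqrt{n-k_j}$, and $n-k_j$ decreases geometrically. These points contribute at most $Cna_{\lceil n/2\rceil}\le C\sum_{i=m}^na_i$. The total cost of updating is thus at most $C\varepsilon_n$.

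*Step 4: the remaining term of (9).* Suppose that $B_k=1$ and $d\le n/\log n$. On $\{R^*\le n-J/2\}$ we have $|w_{R^*}-w_k|\le Cd$. Hence $|t|\,|\sqrt{w_{R^*}}-\sqrt{w_k}|\le C\sqrt d$, and
$$\sqrt{n/d}\,|U-t|\le C\{1+|\zeta_k|+|Z|+d^{-1/2}|S_{R^*}-S_k|\}.$$
By Lemma 6(i) and (iii), the left-hand side is at most $C(1+|\zeta_k|)$ with $\mathbb P_k$-probability at least $1/2$. As $\psi$ is integrable and has bounded variation, it follows that

$$\mathbb E[B_k\psi(\zeta_k)]\le C\,\mathbb E\psi\big(\sqrt{n/d}\,(U-t)\big)\le C(\Delta^*+\sqrt{d/n}).\tag{10}$$

For larger $d$, use $\psi\le1$. Then
$$\sum_kd^{-3/2}\mathbb E[B_k\psi(\zeta_k)]\le C\Delta^*J^{-1/2}+Cn^{-1/2}\log n.$$
Returning to (8), we obtain $\Delta^*\le C\varepsilon_n+C\Delta^*/\log n$, and so $\Delta^*\le C\varepsilon_n$.

*Step 5: the final segment.* On $\{R^*\le n-J/2\}$, the inequality $S_n\le t\sqrt{v_n}$ is equivalent to $Y\le\zeta_{R^*}$, where
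$$Y=\rho_{R^*}^{-1/2}\{S_n-S_{R^*}-t(\sqrt{v_n}-\sqrt{w_{R^*}})\}.$$
Lemma 6(iii) and $|v_n-w_{R^*}|\le CJ$ give $\mathbb E[Y^2\mid\mathcal F^+_{R^*}]\le C$. By Chebyshev's inequality, both $\mathbb P(Y\le\zeta_{R^*}\mid\mathcal F^+_{R^*})$ and $\Phi(\zeta_{R^*})$ are within $C\psi(\zeta_{R^*})$ of $\mathbb 1\{\zeta_{R^*}\ge0\}$.

On the same event, $\sqrt{n/J}\,|U-t|\le C(|\zeta_{R^*}|+|Z|)$. As in (10), the expectation of $\psi(\zeta_{R^*})$ over this event is therefore at most $C(\Delta^*+\sqrt{J/n})$. This proves (7). $\square$

COROLLARY 9. *Consider a confined algorithm satisfying* (A1)–(A3) *and* (B), *with expansion rate $L$ on a compact set $\mathcal K$ containing its parameters.*

1. *If $L=0$, then $\Delta_n\le Cn^{-1/2}(\log n+s_n)$.*
2. *If $L>0$ and $\gamma_k=c/k$, then $\Delta_n\le Cn^{-1/(2+4cL)}$.*

PROOF. In the first case take $m=1$. In the second, the sum in (7) is at most $C(n/m)^{cL}$; take $m=\lceil n^{2cL/(1+2cL)}\rceil$. $\square$

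REMARK 2. Unlike Theorem 4, these rates need a quantitative form of stability. We do not claim that the term $\log n$ is optimal when $s_n=o(\log n)$.

**5. Optimality of the threshold and of the rates.** Let $\mathsf X=\{-1,1\}$, let $\pi$ be uniform, and let $f(x)=x$. The kernel $P_\theta$ copies the current state with probability $\varrho(\theta)<1$ and otherwise draws a fresh sign. Then
$$\hat f_\theta=\frac f{1-\varrho(\theta)},\qquad\sigma^2(\theta)=\frac{1+\varrho(\theta)}{1-\varrho(\theta)}\ge1.$$
If $\varrho$ and $H$ are locally Lipschitz in $\theta$, then (A1)–(A3) hold with $V=1$. We call a confined algorithm of this form a *two-state sampler*.

THEOREM 10.

1. *If $\gamma_n\downarrow0$ and $\limsup n\gamma_n/\log n>0$, there is a two-state sampler with $\limsup\mathbb P(S_n\le0)>1/2$. Hence no positive normalization, random or not, makes $S_n$ asymptotically standard normal.*
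2. *If $\gamma_k=c/k$ and $c,L,\kappa>0$, there is a two-state sampler with expansion rate $L$ such that $\Delta_n\ge n^{-1/(2+4cL)-\kappa}$ for infinitely many $n$.*
3. *If $\gamma_k=k^{-a}$ with $1/2\le a\le1$, there is a two-state sampler with expansion rate $0$ such that $\theta_n\to0$ a.s. and $\liminf\sqrt n\,\Delta_n/s_n>0$.*

Part 1 and Theorem 4(a) give the equivalence announced in the abstract. Part 3 with $a=1/2$ shows that $o(n^{-1/2})$ cannot be replaced by $O(n^{-1/2})$ in Theorem 4(b) and (c).

PROOF OF PARTS 1 AND 2. The parameter is $\theta=(\tau,z,y)\in\mathbb R^3$. The coordinate $\tau$ is a clock, $z$ is a reset signal, and $y$ records a partial sum and then amplifies it if it is positive. Set
$$\varrho(\theta)=\min\{(2y-1/2)_+,1/2\}.$$

*Step 1: the clock.* Let $\tau_k=(1+s_k)^{-1}$, so that $\tau_k\downarrow0$ and $\tau_k-\tau_{k+1}=\gamma_{k+1}\tau_k\tau_{k+1}$. Call a deterministic sequence $(u_k)$ *readable* if
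$$|u_{k+1}-u_k|\le C(\tau_k-\tau_{k+1}).$$
By linear interpolation, such a sequence is a Lipschitz function of $\tau_k$. The velocity $(\tau_{k+1}-\tau_k)/\gamma_{k+1}=-\tau_k\tau_{k+1}$ is readable, because $\tau_k-\tau_{k+1}$ is nonincreasing.

We shall choose deterministic sequences $z_k\in[0,1]$, $b_k\ge0$ and $g_k$ such that $b_k$, $g_k$ and $(z_{k+1}-z_k)/\gamma_{k+1}$ are readable. With constants $K>L_0>0$, let $y_0=0$ and

$$y_{k+1}=y_k+\gamma_{k+1}\big[-Kz_ky_k+L_0\min\{(y_k-b_k)_+,(1-y_k)_+\}+g_kX_{k+1}\big].\tag{11}$$

Then $(\tau_k,z_k,y_k)$ obeys (1) for a locally Lipschitz $H$ which does not depend on time.

*Step 2: the cycles.* The three sequences vanish until a time after which $K\gamma_k\le1$. From then on, time is divided into cycles. A cycle starts at the end $n'$ of the preceding period and ends at a time $n$. It involves a time $m\le n/4$, chosen as large as we wish given $n'$, and a gain $\delta$.

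Let $l=\lfloor\varepsilon m\rfloor$, where $\varepsilon\le1/6$ is an absolute constant fixed in Step 4. Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $[1/4,1]$ and equal to $1$ on $[1/3,2/3]$. For $n'\le k<n$, put
$$z_k=\chi(s_k/s_l),\qquad b_k=\delta\min\{m,(2m-k)_+\},\qquad g_k=\delta p_k/\gamma_{k+1},$$
where $p_k=\min\{1,(k-l)_+/l,(m-k)_+/l\}$. We require $s_l\ge4s_{n'}$, $n'\le\sqrt l$, $\delta m\le1/4$ and

$$\delta\sqrt m\prod_{k=2m+1}^{\lfloor n/2\rfloor}(1+L_0\gamma_k)\ge1.\tag{12}$$

Over all cycles, $z_k$ is the value at $s_k$ of a smooth function with second derivative $O((1+s)^{-2})$. Its velocity is therefore readable, by the mean value theorem. The remaining choices depend on the part being proved.

For part 1, choose $c>0$ such that $n\gamma_n\ge c\log n$ infinitely often, and let $n$ be such a time. Take $m=\lfloor n/8\rfloor$, $\delta=n^{-5}$ and $L_0=50/c$. The product in (12) is at least $\exp(L_0n\gamma_n/10)\ge n^5$. Within the cycle $b_k,g_k\le n^{-4}$, whereas $\tau_k-\tau_{k+1}\ge C^{-1}n^{-3}$ for all $k<n$. Hence both sequences are readable.

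For part 2, fix $L_0<L$, take $\delta=1/(m\log^2m)$, and let $n$ be the least integer satisfying (12). The product has order $(n/m)^{cL_0}$, so

$$m/n=n^{-1/(1+2cL_0)+o(1)}.\tag{13}$$

Within the cycle, $b_k$ and $g_k$ vanish for $k\ge2m$ and have increments $O(\delta)$, while $\tau_k-\tau_{k+1}\ge\delta/C$ for $k\le2m$. The initial jump of $b_k$ is $\log^{-2}m$, which is below $\tau_{n'-1}-\tau_{n'}$ for large $m$. Again both sequences are readable.

*Step 3: behavior during a cycle.* When $g_k=0$, (11) preserves $[-1,1]$. When also $z_k=1$, it multiplies $|y_k|$ by at most $1-(K-L_0)\gamma_{k+1}$. The stepsizes at these times add up to at least $s_l/4$. In both parts, $s_l\ge C^{-1}\log m$ and $\delta\ge m^{-6}$. A sufficiently large $K$, the same for all cycles, therefore brings $|y_k|$ below $\delta$. Since $b_k\ge\delta$ up to time $l$, we get $|y_l|\le\delta$.

For $l\le k\le m$, we have $z_k=0$ and, by induction, $|y_k|\le\delta m=b_k\le1/4$. Thus $X_{l+1},\dots,X_{m+1}$ are fresh signs, and
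$$y_m=y_l+\delta\sqrt m\,G,\qquad G=m^{-1/2}\sum_{k=l}^{m-1}p_kX_{k+1}.$$
From time $m$ to time $n$ the parameters are determined by $y_m$. Two cases matter.

- If $G\le-m^{-1/2}$, then $y_m\le0$ and $\varrho$ remains zero.
- If $G\ge1$, then $y_{2m}\ge y_m\ge\delta\sqrt m/2$. After time $2m$, $y_k$ is multiplied by $1+L_0\gamma_{k+1}$ until it reaches $1/2$, and it does not decrease. By (12), $\varrho(\theta_k)=1/2$ for $n/2\le k<n$.

Throughout, $\theta_k$ stays in $\mathcal K=[0,1]^2\times[-1,1]$, so the algorithm is confined when $\mathcal K_0\supset\mathcal K$.

*Step 4: the sign of $S_n$.* The constants in this step are absolute. Given $\mathcal F_m$ and the copying decisions, $S_n-S_m$ is a sum of independent signs weighted by the lengths $N_i$ of the runs between fresh draws. Put $Q=\sum N_i^2$. Since $N^2\ge N+2(N-1)$ for integers $N$, $Q$ is at least $n-m$ plus twice the number of copies.

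The classical Berry–Esseen theorem bounds the conditional error of normal approximation by $C\sum N_i^3/Q^{3/2}$. As $\varrho\le1/2$, we have $\mathbb E\sum N_i^3\le Cn$. Therefore
$$\mathbb P(S_n\le0)=\mathbb E\Phi(-S_m/\sqrt Q)+O(n^{-1/2}).$$

Given $\mathcal F_{n'}$, the copying probabilities up to time $l$ are deterministic, so $|\mathbb E[X_iX_j]|\le2^{-|i-j|}$ for $n'<i,j\le l$. Hence
$$\|S_m-\sqrt m\,G\|_2\le n'+\sqrt{3l}+\sqrt{2l}\le5\sqrt{\varepsilon m}.$$
Since $G$ is symmetric, it follows that
$$\mathbb P(S_n\le0)-\tfrac12\ge\mathbb ED-C\sqrt{\varepsilon m/n}-Cn^{-1/2},$$
where
$$D=\Phi\big(-G\sqrt{m/Q}\big)-\Phi\big(-G\sqrt{m/(n-m)}\big).$$

If $G\le-m^{-1/2}$, then $Q=n-m$ and $D=0$. Otherwise $D\ge-Cn^{-1/2}$. If $1\le G\le2$, then with conditional probability at least $1/2$ there are at least $n/8$ copies. In that case $Q\ge5(n-m)/4$ and $D\ge C^{-1}\sqrt{m/n}$. Finally, the variance of $G$ lies in $[1/2,1]$, so the CLT bounds $\mathbb P(1\le G\le2)$ from below. For a small enough $\varepsilon$, we conclude that
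$$\mathbb P(S_n\le0)\ge\tfrac12+C^{-1}\sqrt{m/n}$$
at the end of every late cycle. This proves part 1.

For part 2, it remains to compute the expansion rate. The first component of $h$ is a nonincreasing function of $\tau$, and the second depends only on $\tau$. On $\mathcal K$, the third is Lipschitz and has slope at most $L_0$ in $y$. For the squared norm $M^4\tau^2+M^2z^2+y^2$ with $M\ge1$, (5) therefore holds with constant $L_0+C/M$, which is at most $L$ for large $M$. Choosing $L_0$ close to $L$ in (13) completes the proof. $\square$

REMARK 3. The example of part 1 can be made to satisfy the Lyapunov condition (A4) of [1]. Write $p=(z,y)$. Multiply the last two components of $H$ by a smooth cutoff equal to $1$ for $|p|\le3/2$ and to $0$ for $|p|\ge2$, and add $-(|p|-2)_+p$. Let the first component be $-\tau$ for $\tau<0$ and constant for $\tau\ge1$. The trajectories are unchanged. The function $w=\tau^2+(|p|-2)_+^2$ has compact level sets, and $\langle\nabla w,h\rangle<0$ except where $w=0$. Thus (A1)–(A5) of [1] together do not imply a CLT, for instance when $\gamma_k=k^{-2/3}$.

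PROOF OF PART 3. Take $\Theta=(-2,2)$, $\theta_0=0$, $H(\theta,x)=x-\theta$ and $\varrho(\theta)=1-1/(3+\theta)$. Then $|\theta_k|\le1$, $h(\theta)=-\theta$ and $\hat f_\theta(x)=(3+\theta)x$. In (3),
$$\eta_k=\gamma_k(1-\theta_{k-1}X_k),\qquad\mathbb E[\xi_k^2\mid\mathcal F_{k-1}]=\sigma^2(\theta_{k-1})=5+2\theta_{k-1}.$$

We have $\theta_k=\sum_{j\le k}\omega_jX_j$, with weights $\omega_j=\gamma_j\prod_{i=j+1}^k(1-\gamma_i)$. These are nondecreasing in $j$, add up to $1$, and are at most $\gamma_k$. Inserting (3) and summing by parts gives
$$\theta_k=\sum_{j\le k}\omega_j\xi_j+O(s_k/k).$$
Hence $\|\theta_k\|_2\le C\sqrt{\gamma_k}$, and $\theta_k\to0$ a.s. by Azuma's inequality.

Let $M_n=\sum_{k\le n}\xi_k$, with predictable quadratic variation $\langle M\rangle_n\le7n$. Then $\mathbb E|S_n-M_n-s_n|=o(s_n)$. Both $v_n/n$ and $\langle M\rangle_n/n$ differ from $5$ by $O(\sqrt{s_n/n})=o(s_n/\sqrt n)$ in $L^1$. Applying Lemma 7 to each increment of $M$ gives
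$$\mathbb E\Phi\big(M_n/\sqrt{10n-\langle M\rangle_n}\big)=\tfrac12+O(n^{-1/2}).$$
Replacing the random denominators by $\sqrt{5n}$, we find
$$\mathbb E\Phi\Big(\frac{S_n}{\sqrt{v_n}}\Big)-\frac12=\mathbb E\Big[\Phi\Big(\frac{M_n+s_n}{\sqrt{5n}}\Big)-\Phi\Big(\frac{M_n}{\sqrt{5n}}\Big)\Big]+o\Big(\frac{s_n}{\sqrt n}\Big).$$
The left-hand side is at most $\Delta_n$, by integration by parts. The right-hand side is at least $C^{-1}s_n/\sqrt n$ for large $n$, because $M_n/\sqrt n$ is tight and $s_n\le2\sqrt n$. $\square$

**6. Applications.**

6.1. *Algorithms with a Lyapunov function.* Under their conditions (A1)–(A5), Andrieu and Moulines show that the algorithm is stable and that $\theta_n$ approaches a stationary set [1, Theorem 11]. This set need not be discrete, for instance when a mixture with redundant components is fitted to $\pi$. For $\gamma_k=c/k$, Theorem 4(a) and Corollary 5 apply without any information about that set. Batch means confidence intervals therefore have their nominal asymptotic coverage whenever $f\in\mathcal L_{V^{1/2}}$ and $\sigma^2$ is positive on $\Theta$.

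6.2. *The adaptive Metropolis algorithm.* As in [12], let $\pi$ have a bounded density, with $\mathsf X=\{\pi>0\}$ contained in the centered ball of radius $R$. For $\theta=(\mu,\Gamma)$, let $P_\theta$ be the random walk Metropolis kernel with Gaussian increments of covariance $c(\Gamma+\varepsilon I)$, where $c,\varepsilon>0$. Take $\gamma_k=1/k$ and
$$H(\theta,x)=\big(x-\mu,\ (x-\mu)(x-\mu)^{\mathsf T}-\Gamma\big).$$
Start (1) in the convex set $\mathcal K=\{|\mu|\le R,\ 0\le\Gamma\le4R^2I\}$, which it never leaves.

COROLLARY 11. *For every bounded $f$ which is not $\pi$-a.e. constant, $\Delta_n=O(n^{-1/2}\log n)$.*

PROOF. The proposal densities are bounded below on $\mathsf X-\mathsf X$ and are Lipschitz in $\Gamma$ for the $L^1$ norm, locally uniformly in $\theta$. Hence (A1)–(A3) hold with $V=1$, $\mathsf C=\mathsf X$ and $\varphi=\pi$. The minorization gives
$$\sigma^2(\theta)\ge\epsilon\operatorname{Var}_\pi(\hat f_\theta)\ge\epsilon\operatorname{Var}_\pi(f)/4>0.$$
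For the squared norm $4R^2|\mu|^2+|\Gamma|^2$, with the Frobenius norm on matrices, the left-hand side of (5) is at most
$$-4R^2|\mu-\mu'|^2+4R|\mu-\mu'||\Gamma-\Gamma'|-|\Gamma-\Gamma'|^2\le0.$$
Corollary 9 applies with $L=0$. $\square$

## APPENDIX A: PROOF OF PROPOSITION 3

Put $D_i=\theta_i-\bar\theta^k_i$ for $k\le i\le k'$, and $D_i=\bar\theta^{k'}_i-\bar\theta^k_i$ for $k'\le i\le n$. These vectors are bounded. Since $\sigma^2$ is Lipschitz, it suffices to show that

$$e^{2L(s_n-s_i)}\,\mathbb E[|D_i|^2\mathbb 1\{T>i\wedge k'\}]\le CA_k^2,\qquad k\le i\le n.\tag{14}$$

Let $G_\theta=P_\theta\hat H_\theta$. This family is $V^\beta$-Lipschitz, and Poisson's equation gives

$$P_\theta\{H(\theta,\cdot)+G_\theta\}=G_\theta+h(\theta).\tag{15}$$

For $k\le i\le k'$, define $W_i=|D_i+\gamma_{i+1}G_{\theta_i}(X_i)|^2$ and $u_i=\mathbb E[W_i\mathbb 1\{T>i\}]$. For $i<k'$, let
$$D'=D_i+\gamma_{i+1}\{H(\theta_i,X_{i+1})-\bar h(\bar\theta_i^k)\}.$$
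On $\{T>i+1\}$, the properties of the projection give $|D_{i+1}|\le|D'|$ and $|D_{i+1}-D'|\le C\gamma_{i+1}$. Expanding the squares, and using (2) and $2\beta\le1$, we obtain
$$W_{i+1}\mathbb 1\{T>i+1\}\le\big\{|D'+\gamma_{i+2}G_{\theta_i}(X_{i+1})|^2+C\gamma_{i+1}^2V(X_{i+1})\big\}\mathbb 1\{T>i\}.$$
By (15) and (5), the conditional expectation of the expression in braces, given $\mathcal F_i$, is at most
$$W_i+2L\gamma_{i+1}|D_i|^2+C(\gamma_{i+1}-\gamma_{i+2})|D_i|V^{1/2}(X_i)+C\gamma_{i+1}^2V(X_i).$$
Both $|D_i|^2-W_i$ and $|D_i|-\sqrt{W_i}$ are at most $C\gamma_{i+1}V^{1/2}(X_i)$. Therefore
$$u_{i+1}\le(1+2L\gamma_{i+1})u_i+C(\gamma_{i+1}-\gamma_{i+2})\sqrt{u_i}+C\gamma_{i+1}^2,\qquad u_k\le C\gamma_{k+1}^2.$$
Multiply by $e^{2L(s_n-s_{i+1})}$ and sum. With $u^*=\max_{k\le i\le k'}e^{2L(s_n-s_i)}u_i$, this gives
$$u^*\le CA_k^2+Ca_{k+1}\sqrt{u^*}.$$
Since $a_{k+1}\le A_k$, we get $u^*\le CA_k^2$, and hence (14) for $i\le k'$.

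For $i\ge k'$, (5) and the contraction property of the projection give
$$|D_{i+1}|^2\le(1+2L\gamma_{i+1})|D_i|^2+C\gamma_{i+1}^2.$$
The same summation extends (14) to $i\le n$. $\square$

## APPENDIX B: PROOFS OF LEMMAS 6 AND 7

PROOF OF LEMMA 6. Let $W=V+b/\epsilon$ and $\lambda_1=(\lambda+b/\epsilon)/(1+b/\epsilon)$. On $\mathsf C$ we have $\bar P_\theta W\le b/\epsilon$, and off $\mathsf C$ we have $\bar P_\theta W\le\lambda V+b/\epsilon$. Thus $\bar P_\theta W\le\lambda_1W$, and

$$\mathbb E[V(X_{k+j})\mathbb 1\{R(k)\ge k+j\}\mid\mathcal F_k]\le C\lambda_1^jV(X_k).\tag{16}$$

With (2) and $\varphi(V)\le b/\epsilon$, this gives both tail bounds. By Minkowski's inequality, it also bounds the conditional third moment of the sum of $V^{1/3}(X_j)$ over a tour, and the third moment of the same sum over $j\le R(0)$. This proves (i).

Let $\{g_\theta\}$ be $V^r$-Lipschitz, with $\pi(g_\theta)=0$ and $0<r\le1-\beta$. Put $\check g_\theta=\hat g_\theta-\varphi(\hat g_\theta)$. Then $\varphi(\check g_\theta)=0$ and $\check g_\theta-\bar P_\theta\check g_\theta=g_\theta$. Telescoping, and then using (2), (16) and Jensen's inequality,

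$$\begin{aligned}\mathbb E\Big[\sum_{j=k}^{R(k)}g_{\theta_j}(X_j)\Bigm|\mathcal F_k\Big]-\check g_{\theta_k}(X_k)&=\mathbb E\Big[\sum_{j=k+1}^{R(k)}(\check g_{\theta_j}-\check g_{\theta_{j-1}})(X_j)\Bigm|\mathcal F_k\Big]\\&=O(\gamma_{k+1}V^{r+\beta}(X_k)).\end{aligned}\tag{17}$$

On $\{B_k=1\}$, apply (17) at time $k+1$ and replace $\check g_{\theta_{k+1}}$ by $\check g_{\theta_k}$. Since $X_{k+1}\sim\varphi$, we get

$$\mathbb E_k\sum_{j=k+1}^{k^+}g_{\theta_j}(X_j)=O(\gamma_{k+1}).\tag{18}$$

Taking $g_\theta=f$ gives the first half of (ii). For the second half, write
$$(S_{k^+}-S_k)^2=\sum_{j=k+1}^{k^+}\Big\{2f(X_j)\sum_{i=j}^{R(j)}f(X_i)-f(X_j)^2\Big\}.$$
The event $\{j\le k^+\}$ belongs to $\mathcal F_j$. By (17) and $2\alpha+\beta\le1$, replacing the inner sums by $\check f_{\theta_j}(X_j)$ changes the $\mathbb E_k$-expectation by $O(\gamma_{k+1})$. The family $2f\check f_\theta-f^2-\sigma^2(\theta)$ is centered and $V^{2\alpha}$-Lipschitz, so (18) completes the proof of (ii).

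The $d$ tours following time $k$ cover all times up to $R(k+d)$. Their conditional means add up in absolute value to at most $Cs_d\le C\sqrt d$. The centered tour sums are martingale differences with bounded conditional variances, to which Doob's inequality applies. The square of the largest partial sum within a tour is at most the sum, over the $d$ tours, of $(\sum|f(X_j)|)^2$, whose expectation is $O(d)$. This proves (iii). Applying it from time $R(0)$ gives the bound on $S_{R(k)}$. $\square$

PROOF OF LEMMA 7. The function $u(z,s)=\Phi(z/\sqrt s)$ satisfies $\partial_su=\frac12\partial_z^2u$. Suppose first that $|x|\le1+|\zeta|/2$. For $z$ between $\zeta$ and $\zeta-x$, and $s\in[1/2,1]$, the first four derivatives of $u$ in $z$ are bounded by $C\psi(\zeta)$. Taylor's formula bounds the remainder by $C(|x|^3+|x|y+y^2)\psi(\zeta)$, and $|x|y\le|x|^3+y^{3/2}$.

If $|x|>1+|\zeta|/2$, the expression to be bounded is at most $1+Cx^2\psi(\zeta)$, and $1\le4x^2\psi(\zeta)\le4|x|^3\psi(\zeta)$. $\square$
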